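\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\cut}{\backslash\hspace{-3pt}\backslash}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\s}{\mathfrak s}
\newcommand{\spinc}{\mathrm{Spin}^c}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}

\begin{document}

\title{Null-homotopic Floer simple knots:\\ a short proof of Ni's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ni proved that a null-homotopic Floer simple knot in a closed irreducible $3$--manifold with nonzero Thurston norm is trivial. We give a short proof. We replace a neighborhood of the knot with a hyperbolic knot exterior, and show that Floer simplicity would prevent the resulting manifold from being cut and reglued into a surface bundle. This contradicts Gabai's internal hierarchy theorem, for which we also give a short proof in the case needed.
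\end{abstract}

\section{Introduction}

A sutured manifold hierarchy \cite{G1} cuts a $3$--manifold along surfaces until only a product is left. Gabai observed in \cite{GHier} that this process has a counterpart for closed manifolds, the \emph{internal hierarchy}, in which each cut is immediately reglued and the last manifold fibers over the circle. Ni \cite{NiHier} gave a detailed construction of the internal hierarchy and used it to study knots whose Floer homology is as small as possible.

For a null-homologous knot $K$ in a closed oriented $3$--manifold $Y$, there is a spectral sequence from $\HFK(Y,K)$ to $\HF(Y)$ \cite{OSKnot,Ras}. The knot is called \emph{Floer simple} if these two groups have the same rank. Our purpose is to give a simpler proof of the main theorem of \cite{NiHier}.

\begin{thm}[Ni]\label{thm:Main}
Let $Y$ be a closed, oriented, irreducible $3$--manifold whose Thurston norm is not identically zero. Then every null-homotopic Floer simple knot $K\subset Y$ is the unknot.
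\end{thm}

The idea is to hide the knot. Replace a tubular neighborhood of $K$ with the figure-eight knot exterior $Q$, and take any internal hierarchy of the new closed manifold. While $K$ is null-homologous, a norm minimizing surface can be isotoped off $Q$, so each regluing can also be performed on $(Y,K)$. Floer simplicity shows that the surface is incompressible in $Y$, and so $K$ is still null-homotopic after the regluing. Thus $Q$ is never cut. At the end, the incompressible torus $\partial Q$ lies in the product of a hyperbolic surface with an interval, which is impossible.

\subsection{Comparison with previous works}

Ni's proof has three parts. The first builds the internal hierarchy by induction on the complexity of a reduced sutured manifold, treating several types of product annuli separately. The second repeats the construction in the complement of the knot. The third deals with knots in surface bundles by analyzing the complex $CFK^\infty$.

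In our proof the second and third parts are replaced by one elementary lemma about $Q$ (Lemma~\ref{lem:Avoid}). For the first part, we follow a single sutured hierarchy, fixed in advance. No complexity, reduced sutured manifold or classification of annuli is needed. A decomposing surface is closed up by taking two parallel copies of it, which makes its two boundaries match (Lemma~\ref{lem:Step}).

Much is retained from earlier work. Carrying Floer simplicity along an internal hierarchy is Ni's strategy. Section~\ref{Sect:Curves} is a condensed form of his way of starting the hierarchy, including the use of the Chinese Remainder Theorem, and the Floer theoretic facts in Section~\ref{Sect:Floer} are standard ones that he also uses. Closures, and the extension of a decomposing surface over their product part, come from Kronheimer and Mrowka \cite[Proposition~6.9]{KM}; Ni adapts the same argument. Filling a torus with a hyperbolic manifold is a familiar device in $3$--manifold topology.

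There is a second route to Theorem~\ref{thm:Main}. Li, Xie and Zhang \cite{LXZ}, in instanton homology, and Binns \cite{Binns}, in Heegaard Floer homology, studied Floer minimal knots in balanced sutured manifolds, using a refinement of Scharlemann's hierarchies relative to a knot \cite{Sch}. Chen \cite{Chen} recently combined Binns's theorem with a regluing, and with a comparison of closed and sutured Floer groups based on Lekili's diagrams \cite{Lek}, to extend Theorem~\ref{thm:Main} to rationally null-homologous knots. We do not recover this extension. On the other hand, we need no relative hierarchy, no sutured Floer homology and no Heegaard diagram.

\subsection{Outline of the paper}

Section~\ref{Sect:Sut} lists the results we quote from sutured manifold theory. Section~\ref{Sect:Reglue} states the internal hierarchy theorem and describes its basic move. The theorem is proved in Sections~\ref{Sect:Curves} and~\ref{Sect:Follow}. Section~\ref{Sect:Floer} collects the facts about Floer homology, and Section~\ref{Sect:Simple} proves Theorem~\ref{thm:Main}. No result of \cite{NiHier} is assumed.

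\section{Sutured manifold theory}\label{Sect:Sut}

All manifolds and surfaces are compact and oriented. For a surface $F$ with components $F_i$, put $\chi_-(F)=\sum_i\max\{0,-\chi(F_i)\}$. A closed surface is \emph{norm minimizing} if it minimizes $\chi_-$ in its homology class \cite{Th}. We write $A\cut B$ for $A$ cut open along $B$.

We use the terminology of \cite{G1,G2}. Our sutured manifolds $(N,\gamma)$ have only annular sutures, and we usually omit $\gamma$. The result of decomposing $N$ along $S$ is denoted $N_S$. As in \cite{G2}, a decomposing surface has no boundary component that bounds a disk in $R(\gamma)$, and no disk component with boundary in $R(\gamma)$. We call $N$ \emph{balanced} if $\chi(R_+)=\chi(R_-)$ and neither $N$ nor $R_\pm$ has a closed component.

\begin{defn}
A \emph{pair} $(W,G)$ is a closed connected $3$--manifold $W$ with a closed connected surface $G\subset W$ of genus at least $2$. We regard $W\cut G$ as a sutured manifold with $\gamma=\emptyset$, whose surfaces $R_\pm$ are the two copies $G_\pm$ of $G$. The pair is \emph{taut} if $W\cut G$ is taut.
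\end{defn}

\begin{thm}[Gabai]\label{thm:Facts}
\leavevmode
\begin{enumerate}
\item[(a)] If $N_S$ is taut, then $N$ is taut.
\item[(b)] If $N$ is taut and $S$ is a union of product annuli with essential boundary curves, then $N_S$ is taut.
\item[(c)] A pair $(W,G)$ is taut if and only if $W$ is irreducible and $G$ is norm minimizing.
\item[(d)] Let $(W,G)$ be taut and $M=W\cut G$. Let $c_\pm\subset G_\pm$ be non-separating simple closed curves with $k[c_+]=k[c_-]$ in $H_1(M;\mathbb Z)$ for some $k>0$. Then there is a decomposing surface $S$ without closed components such that $M_S$ is taut and $\partial S$ consists of $k$ parallel copies of $c_+$ and $k$ parallel copies of $-c_-$.
\end{enumerate}
\end{thm}

For (a) see \cite[Lemma~0.4]{G2}, for (b) see \cite[Lemma~3.12]{G1}, and for (c) see \cite[Section~5]{G1} and \cite{Th}. Part (d) is given by \cite[Lemmas~0.6 and~0.7]{G2}, where closed components may be discarded by (a).

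A decomposing surface is \emph{good} if it has no closed components and each of its boundary components meets both $R_+$ and $R_-$.

\begin{thm}[Gabai, Juh\'asz]\label{thm:Hier}
Every connected taut balanced sutured manifold $N_0$ admits a sequence of decompositions along good surfaces
$$N_0\stackrel{S_0}{\rightsquigarrow}N_1\stackrel{S_1}{\rightsquigarrow}\cdots\rightsquigarrow N_l$$
in which $N_l$ is a product sutured manifold.
\end{thm}

This is Gabai's hierarchy \cite[Theorem~4.2]{G1}, in the form stated in \cite[Theorem~8.2]{Ju}, with each surface made good by \cite[Lemma~4.5]{Ju}.

\section{Cutting and regluing}\label{Sect:Reglue}

\begin{defn}
We write $(W,G)\to(W',G')$, and call this a \emph{move} between pairs, if $W'$ is obtained by cutting $W$ along $G$ and regluing, and there is a closed connected surface $H\subset W'$ of genus at least $2$ with
\begin{equation}\label{eq:Move}
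[G']=[G]+[H]\in H_2(W'),\qquad \chi_-(G')=\chi_-(G)+\chi_-(H).
\end{equation}
\end{defn}

If $G'$ is norm minimizing, then so is $H$, because the Thurston norm is subadditive. Here is the form of the internal hierarchy that we need.

\begin{thm}\label{thm:Internal}
Every taut pair $(W_0,G_0)$ admits a sequence of moves through taut pairs
$$(W_0,G_0)\to(W_1,G_1)\to\cdots\to(W_n,G_n)$$
such that $W_n\cut G_n\cong G_n\times I$.
\end{thm}

All our moves come from the following construction.

\begin{construction}\label{con:Spiral}
Let $(W,G)$ be a pair and $M=W\cut G$. Let $S\subset M$ be a decomposing surface without closed components, and write $\partial S=C_+-C_-$ with $C_\pm\subset G_\pm$. Suppose that an orientation preserving homeomorphism $G_+\to G_-$ takes $C_+$ to $C_-$ as oriented multicurves. Gluing by this map gives a manifold $W'$. In it $S$ closes up to a surface $\overline S$, which meets $G$ in a multicurve $C$. Let $G^{(m)}$ be the oriented sum (cut-and-paste) of $\overline S$ with $m$ parallel copies of $G$.

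Let $\Sigma_m$ be a chain of $m$ copies of $G\cut C$, in which the positive side of $C$ in each copy is glued to the negative side of $C$ in the next. For $m\ge2$,
\begin{equation}\label{eq:Spiral}
G^{(m)}\cong S\cup\Sigma_m,\qquad W'\cut G^{(m)}\cong M_S\cup(\Sigma_{m-1}\times I),
\end{equation}
where $\partial\Sigma_{m-1}\times I$ is glued to all the sutures of $M_S$. Indeed, $\overline S$ and the copies of $G$ cut $W'$ into $M_S$ and $m-1$ copies of $(G\cut C)\times I$. Smoothing a curve of intersection joins two consecutive pieces along a product annulus.

We have $[G^{(m)}]=[G]+[G^{(m-1)}]$ and $\chi(G^{(m)})=\chi(G)+\chi(G^{(m-1)})$. So if the surfaces $G^{(m)}$ are all connected, then $(W,G)\to(W',G^{(m)})$ is a move for every large $m$. We call it a \emph{spiral move along $S$}.
\end{construction}

\begin{lem}\label{lem:Taut}
A spiral move along $S$ ends at a taut pair if and only if $M_S$ is taut. In that case it also starts at a taut pair.
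\end{lem}
\begin{proof}
The product annuli $\partial\Sigma_{m-1}\times I$ have essential boundary, because neither $S$ nor $G\cut C$ has a disk component. Apply Theorem~\ref{thm:Facts}(a) and (b) to (\ref{eq:Spiral}), and then apply (a) to $M\rightsquigarrow M_S$.
\end{proof}

\section{Creating a product annulus}\label{Sect:Curves}

\begin{lem}\label{lem:Primitive}
Let $(W,G)$ be a pair and $M=W\cut G$. There are primitive classes in $H_1(G_+;\mathbb Z)$ and $H_1(G_-;\mathbb Z)$ that are equal in $H_1(M;\mathbb Q)$.
\end{lem}
\begin{proof}
Let $g$ be the genus of $G$, let $V_\pm=H_1(G_\pm;\mathbb Z)$, and set
$$L=\{(a_+,a_-)\in V_+\oplus V_-\mid a_+=a_-\text{ in }H_1(M;\mathbb Q)\}.$$
This is a direct summand. By Poincar\'e duality it has rank $2g$, and $a_+\cdot b_+=a_-\cdot b_-$ for all $a,b\in L$. Let $\pi_\pm\colon L\to V_\pm$ be the projections.

Suppose one projection has a kernel, say $L\cap V_+\ne0$. The image of $\pi_+$ is orthogonal to $L\cap V_+$, so it has rank less than $2g$, and therefore $L\cap V_-\neq0$ too. Each $L\cap V_\pm$ is a direct summand of $V_\pm$, and we take a primitive element of each.

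Otherwise both projections have finite cokernel. Let $\mathcal P$ be the finite set of primes that divide the order of either cokernel. Modulo a prime $p$, neither projection is zero. For instance, if $\pi_+$ were zero, then $L/pL$ would equal $V_-/pV_-$, and the intersection form would vanish on this space. A vector space is not a union of two proper subspaces, so the Chinese Remainder Theorem gives a nonzero $v\in L$ such that $\pi_+(v)$ and $\pi_-(v)$ are nonzero modulo each $p\in\mathcal P$. After dividing, we may assume that $v$ is primitive in $L$. Modulo any prime outside $\mathcal P$ both projections are isomorphisms, so $\pi_\pm(v)$ are nonzero modulo those primes as well. Hence they are primitive.
\end{proof}

\begin{lem}\label{lem:Annulus}
Every taut pair admits a spiral move to a taut pair $(W',G')$ such that $W'\cut G'$ contains a product annulus whose boundary curves are non-separating in $G'_+$ and $G'_-$.
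\end{lem}
\begin{proof}
Represent the classes of Lemma~\ref{lem:Primitive} by non-separating simple closed curves $c_\pm$. Let $k$ be the order of $[c_+]-[c_-]$ in $H_1(M;\mathbb Z)$, and take $S$ from Theorem~\ref{thm:Facts}(d). Construction~\ref{con:Spiral} applies to $S$.

The surface $\Sigma_m$ has $k$ components, each with one boundary curve on $C_+$ and one on $C_-$. A component of $G^{(m)}$ contains some number $j\ge1$ of them. Its intersection with $S$ shows that $j[c_+]=j[c_-]$, so $j=k$. Thus $G^{(m)}$ is connected, and we get a spiral move. It ends at a taut pair by Lemma~\ref{lem:Taut}.

Finally, $\Sigma_{m-1}$ contains a copy of $G_+\cut c_+$, which has positive genus. If $c$ is a non-separating curve in this copy, then $c\times I$ is the required annulus.
\end{proof}

\section{Following a sutured hierarchy}\label{Sect:Follow}

\begin{defn}
A pair $(W,G)$ is a \emph{closure} of $(N,\gamma)$ if
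$$W\cut G=N\cup(T\times I),$$
where $T$ is a connected surface with nonempty boundary and $\partial T\times I$ is glued to $\gamma$, so that $G_+=R_+\cup(T\times1)$ and $G_-=R_-\cup(T\times0)$. We call $T$ the \emph{auxiliary surface}.
\end{defn}

Since $G$ is connected, $R_\pm$ then has no closed components.

\begin{lem}\label{lem:Step}
Let $S\subset N$ be a good surface that meets $R_+$ in $a$ arcs. Let $(W,G)$ be a closure of $N$ whose auxiliary surface $T$ has genus at least $2a$. Then there are spiral moves from $(W,G)$ to closures of $N_S$ whose auxiliary surfaces have arbitrarily large genus.
\end{lem}
\begin{proof}
The surface $S$ also meets $R_-$ in $a$ arcs, and we may assume that it meets $\gamma=\partial T\times I$ in $2a$ vertical arcs. Take two parallel copies $S^+,S^-$ of $S$. They determine $4a$ points on $\partial T$. Pair the points of $S^+$ as the arcs of $S^+\cap R_+$ pair them, and pair the points of $S^-$ as the arcs of $S^-\cap R_-$ pair them. Join paired points by a system $b\subset T$ of $2a$ disjoint arcs such that $T\cut b$ is connected. This is possible because any two boundary points of a connected surface of positive genus are joined by a non-separating arc, and cutting along it lowers the genus by at most one.

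The surface $\partial S$ crosses $\gamma$ in opposite directions at paired points, so
$$S'=S^+\cup S^-\cup(b\times I)$$
is an oriented surface in $M=W\cut G$. Each of its components meets both $G_+$ and $G_-$. Write $\partial S'=C_+-C_-$. In $C_+$, the copy $S^+$ contributes $a$ curves, and $S^-$ contributes one curve for each component of $\partial S$. In $C_-$ the roles are exchanged. Hence $C_+$ and $C_-$ have the same number of components. Moreover $G_\pm\cut C_\pm$ is connected, since every component of $R_\pm\cut(S^+\cup S^-)$ abuts the connected surface $T\cut b$. By the classification of surfaces, an orientation preserving homeomorphism $G_+\to G_-$ takes $C_+$ to $C_-$.

Apply Construction~\ref{con:Spiral} to $S'$. The surfaces $\Sigma_m$ are connected, so the $G^{(m)}$ are connected and we get spiral moves. The genus of $\Sigma_m$ tends to infinity, because $\chi(\Sigma_m)=m\chi(G)$ while the number of boundary curves is fixed.

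It remains to identify $W'\cut G^{(m)}$. The pieces of $\gamma\cut S'$ are product disks and product annuli in $M_{S'}$. They split it into $N_{S^+\cup S^-}$ and $(T\cut b)\times I$. Also $N_{S^+\cup S^-}$ is the disjoint union of $N_S$ and the product $S\times I$ between the two copies of $S$. By (\ref{eq:Spiral}), $W'\cut G^{(m)}$ is therefore assembled from $N_S$ and the three products
$$(T\cut b)\times I,\qquad S\times I,\qquad \Sigma_{m-1}\times I$$
by gluing along product disks and annuli. Each gluing has one of these products on at least one side, and no sutures remain. So the three products together form a product $T'\times I$, attached to $N_S$ along all of its sutures.

The surface $T'$ is connected. Indeed, $T\cut b$ is connected. Each component of $S\times I$ is glued to $(T\cut b)\times I$ where it meets $\gamma$. The product $\Sigma_{m-1}\times I$ is glued to it as well, because the sutures of $M_{S'}$ run along $C_\pm$, and every component of $C_\pm$ contains an arc of $b$. Since $T'$ contains $\Sigma_{m-1}$, its genus tends to infinity with $m$.
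\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Internal}]
By Lemma~\ref{lem:Annulus}, one spiral move leads to a taut pair $(W_1,G_1)$ whose complement contains a product annulus $A$ with non-separating boundary curves. The sutured manifold $N_0=(W_1\cut G_1)_A$ is connected and balanced, and it is taut by Theorem~\ref{thm:Facts}(b). Fix a hierarchy $N_0\rightsquigarrow\cdots\rightsquigarrow N_l$ as in Theorem~\ref{thm:Hier}.

We claim that for every $i$, spiral moves lead from $(W_1,G_1)$ to closures of $N_i$ with auxiliary surfaces of arbitrarily large genus. For $i=0$, apply Construction~\ref{con:Spiral} to $A$; by (\ref{eq:Spiral}) the auxiliary surface is $\Sigma_{m-1}$. The inductive step is Lemma~\ref{lem:Step}.

Since $N_l$ is a product, a closure $(W_n,G_n)$ of $N_l$ has $W_n\cut G_n\cong G_n\times I$. This last pair is taut, so all the earlier pairs are taut by Lemma~\ref{lem:Taut}.
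\end{proof}

\section{Heegaard Floer homology and the Thurston norm}\label{Sect:Floer}

Floer groups are taken with rational coefficients, so that their dimensions are the ranks of the integral groups. In this section $K$ is a null-homologous knot in a closed $3$--manifold $Y$, with exterior $X$. For $\s\in\spinc(Y)$, the group $\HFK(Y,K,\s)$ is the sum over all Alexander gradings. The next proposition is standard; we indicate how it follows from published statements.

\begin{prop}\label{prop:Floer}
\leavevmode
\begin{enumerate}
\item[(a)] $\dim\HFK(Y,K,\s)\ge\dim\HF(Y,\s)$ for every $\s$.
\item[(b)] Let $E\subset Y$ be a closed connected surface of positive genus. If $\HF(Y,\s)\ne0$, then $|\langle c_1(\s),[E]\rangle|\le\chi_-(E)$. The same inequality holds if $E\subset X$ and $\HFK(Y,K,\s)\ne0$.
\item[(c)] Suppose $\partial X$ is incompressible in $X$, and $G\subset X$ is a closed connected surface of genus at least $2$ that is norm minimizing in $X$. Then $\HFK(Y,K,\s)\ne0$ for some $\s$ with $\langle c_1(\s),[G]\rangle=\chi_-(G)$.
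\end{enumerate}
\end{prop}
\begin{proof}
(a) The spectral sequence of \cite{OSKnot} splits over $\spinc(Y)$.

(b) The first statement is the adjunction inequality \cite[Theorem~7.1]{OSProp}, which holds for $HF^+$ and hence for $\HF$. Suppose $E\subset X$ and $\s$ violates the inequality. Then $HF^+$ vanishes for $Y$, and for every surgery on $K$, in all Spin$^c$ structures that agree with $\s$ on $X$. Let $\mathcal C$ be the knot Floer complex of $\s$. By the large surgery formula \cite[Section~4]{OSKnot}, the complexes $\mathcal C\{i\ge0\text{ or }j\ge t\}$ and $\mathcal C\{i\ge0\}$ are acyclic for all $t$. Hence so is $\mathcal C\{i<0,\ j\ge t\}$. But if $\HFK(Y,K,\s)$ were nonzero with top Alexander grading $t+1$, its top group would be the homology of this last complex.

(c) Let $x$ be the Thurston norm on $H_2(X,\partial X)$. Then $x([G])=\chi_-(G)$, since cancelling boundary curves can be capped off with annuli. We use \cite[Theorem~2.4]{NiCos}: if $F'$ is a taut, possibly disconnected, surface bounded by $K$, then $\HFK(Y,K,\xi)\ne0$ for some relative Spin$^c$ structure $\xi$ with $\langle c_1(\xi),[\widehat{F'}]\rangle=\chi_-(F')+1$. Here $\widehat{F'}$ is $F'$ capped off in the zero surgery. Fix a Seifert surface $F$ and take $F'$ in the class $[F]+m[G]$. We obtain $\xi_m$ in the support of $\HFK$ with
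$$\langle c_1(\xi_m),[\widehat F]\rangle+m\langle c_1(\xi_m),[G]\rangle\ge m\chi_-(G)-x([F]).$$
The support is finite, so $\langle c_1(\xi_m),[G]\rangle\ge\chi_-(G)$ for large $m$. Equality holds by (b).
\end{proof}

For a closed connected surface $G\subset X$ of genus at least $2$, define
$$\delta(Y,K,G)=\sum_{\langle c_1(\s),[G]\rangle=\chi_-(G)}\Big(\dim\HFK(Y,K,\s)-\dim\HF(Y,\s)\Big).$$
Every term is nonnegative, so $\delta=0$ if and only if every term vanishes.

\begin{lem}\label{lem:Delta}
\leavevmode
\begin{enumerate}
\item[(a)] If $K$ is null-homologous in $Y\cut G$, then $\delta(Y,K,G)$ is unchanged by cutting and regluing along $G$.
\item[(b)] Let $G,G',H\subset X$ be closed connected surfaces of genus at least $2$, not necessarily disjoint, with $[G']=[G]+[H]$ and $\chi_-(G')=\chi_-(G)+\chi_-(H)$. Then $\delta(Y,K,G')\le\delta(Y,K,G)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) It suffices to treat a Dehn twist along a non-separating curve $c\subset G$, since these generate the mapping class group. The twist is $\pm1$ surgery on $c$ with respect to the surface framing, and $c$ misses a Seifert surface for $K$. The surgery exact triangles for $\HF$ and $\HFK$ (\cite[Section~9]{OSProp}, \cite[Section~8]{OSKnot}) relate $Y$, the reglued manifold, and the $0$--surgery on $c$. Their maps preserve $\langle c_1,[G]\rangle$, because a parallel copy of $G$ misses $c$. In the $0$--surgery, $G$ compresses in the complement of $K$ to a connected surface of genus one less. By Proposition~\ref{prop:Floer}(b), the third term of each triangle vanishes when $\langle c_1,[G]\rangle=\chi_-(G)$.

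(b) Suppose $\s$ contributes a nonzero term to $\delta(Y,K,G')$. Then $\HFK(Y,K,\s)\ne0$ and
$$\langle c_1(\s),[G]\rangle+\langle c_1(\s),[H]\rangle=\chi_-(G)+\chi_-(H).$$
Proposition~\ref{prop:Floer}(b) forces $\langle c_1(\s),[G]\rangle=\chi_-(G)$, so $\s$ contributes the same term to $\delta(Y,K,G)$.
\end{proof}

\section{Floer simple knots}\label{Sect:Simple}

Let $Q$ be the exterior of the figure-eight knot in $S^3$. It is irreducible, it has incompressible boundary, every incompressible annulus in it is boundary parallel, and $H_2(Q)=0$. A \emph{plugging} of a knot $K\subset Y$ with exterior $X$ is a closed manifold $W=X\cup Q$ in which the Seifert longitude of $Q$ is glued to the meridian of $K$. By the Mayer--Vietoris sequence, $H_2(X)\to H_2(W)$ is injective.

\begin{lem}\label{lem:Avoid}
Let $W=X\cup Q$ be a plugging of a null-homologous knot. Suppose that $W$ is irreducible and $\partial Q$ is incompressible in $W$. Then every connected, non-separating, incompressible, norm minimizing surface $E\subset W$ is isotopic into $X$.
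\end{lem}
\begin{proof}
Isotope $E$ to meet $\partial Q$ in as few curves as possible, and suppose that some remain. They are essential on both surfaces, so neither $E\cap X$ nor $E\cap Q$ has a disk component. An annulus in $E\cap Q$ would be boundary parallel, contradicting minimality. Hence $\chi(E\cap Q)<0$.

The class of $\partial(E\cap Q)$ in $H_1(\partial Q)$ dies in $Q$, so it is a multiple of the meridian of $K$. It also dies in $X$, so it is a multiple of the Seifert longitude of $K$. It is therefore zero, and we can close up $E\cap X$ with disjoint annuli near $\partial X$. The resulting surface has no sphere components, is homologous to $E$ because $H_2(Q)=0$, and has larger Euler characteristic than $E$. This contradicts norm minimality.

So $E$ misses $\partial Q$. It is non-separating, so it does not lie in $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Suppose first that $K$ lies in a ball, so that it comes from a knot $J\subset S^3$. The K\"unneth formula \cite[Section~7]{OSKnot} gives
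$$\dim\HFK(Y,K)=\dim\HF(Y)\cdot\dim\HFK(S^3,J),$$
and $\HF(Y)\ne0$ by \cite[Theorem~2.3]{NiCos}. Hence $\dim\HFK(S^3,J)=1$, and $J$ is trivial by genus detection (\cite[Theorem~1.2]{OSGenus}, or \cite[Theorem~2.4]{NiCos} for rational coefficients).

Now suppose that $K$ does not lie in a ball. We derive a contradiction. The exterior $X$ is irreducible, and it is not a solid torus because $Y$ has nonzero Thurston norm. So a plugging $W_0=X\cup Q$ is irreducible, and $\partial Q$ is incompressible in it.

Choose a class in $H_2(Y)$ of positive norm, and lift it to $h\in H_2(X)$, which is possible since $K$ is null-homologous. Represent $h$ in $W_0$ by a norm minimizing surface whose components are incompressible and non-separating. By Lemma~\ref{lem:Avoid} each component is isotopic into $X$. Their classes add up to $h$ in $H_2(X)$, so they are not all tori. Let $G_0\subset X$ be a component of genus at least $2$. Then $(W_0,G_0)$ is a taut pair, and Theorem~\ref{thm:Internal} gives moves through taut pairs
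$$(W_0,G_0)\to\cdots\to(W_n,G_n),\qquad W_n\cut G_n\cong G_n\times I.$$

We prove the following by induction on $i$, allowing isotopies of the $G_i$.
\begin{quote}
$(*_i)$\quad $W_i=X_i\cup Q$ is a plugging of a null-homotopic knot $K_i\subset Y_i$, the torus $\partial Q$ is incompressible in $W_i$, the surface $G_i$ lies in $X_i$, and $\delta(Y_i,K_i,G_i)=0$.
\end{quote}
The statement $(*_0)$ holds with $(Y_0,K_0)=(Y,K)$, by Floer simplicity and Proposition~\ref{prop:Floer}(a).

Assume $(*_i)$ with $i<n$. The surface $G_i$ is norm minimizing in $W_i$, hence in $X_i$. By Proposition~\ref{prop:Floer}(c) and $\delta(Y_i,K_i,G_i)=0$, there is an $\s$ with
$$\HF(Y_i,\s)\ne0,\qquad\langle c_1(\s),[G_i]\rangle=\chi_-(G_i).$$
A compression of $G_i$ in $Y_i$ would lower $\chi_-$ without creating a sphere, contrary to the adjunction inequality. So $G_i$ is incompressible in $Y_i$, and $\pi_1(Y_i\cut G_i)\to\pi_1(Y_i)$ is injective. Thus $K_i$ is null-homotopic in $Y_i\cut G_i$.

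Reglue $Y_i$ along $G_i$ by the map that produces $W_{i+1}$ from $W_i$. We obtain a null-homotopic knot $K_{i+1}\subset Y_{i+1}$ of which $W_{i+1}$ is a plugging, and
$$\delta(Y_{i+1},K_{i+1},G_i)=0$$
by Lemma~\ref{lem:Delta}(a). The torus $\partial Q$ is incompressible in $W_i\cut G_i$, which has incompressible boundary, so $\partial Q$ is incompressible in $W_{i+1}$.

Let $H$ be the surface in (\ref{eq:Move}) for this move. Both $G_{i+1}$ and $H$ are connected norm minimizing surfaces of genus at least $2$ in the irreducible manifold $W_{i+1}$, so they are non-separating and incompressible. By Lemma~\ref{lem:Avoid}, each can be isotoped into $X_{i+1}$. The relation $[G_{i+1}]=[G_i]+[H]$ then holds in $H_2(X_{i+1})$, which injects into $H_2(W_{i+1})$. Lemma~\ref{lem:Delta}(b) gives $\delta(Y_{i+1},K_{i+1},G_{i+1})=0$. This proves $(*_{i+1})$.

By $(*_n)$, the product $W_n\cut G_n\cong G_n\times I$ contains the incompressible torus $\partial Q$. But $G_n$ has genus at least $2$, so $\pi_1(G_n)$ has no subgroup isomorphic to $\mathbb Z^2$. This contradiction completes the proof.
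\end{proof}

\end{document}
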